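# Localization and Hall Plateaux for Strong Gaussian Random Potentials in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in the plane, subject to a strong constant magnetic field $B$ and a smooth Gaussian random potential of strength $\sigma$. The strength may be almost as large as $B^2$, so that arbitrarily many Landau bands overlap. We prove exponential and dynamical localization at all energies up to any fixed power of $B$, except in explicit windows around the Landau levels. For a given level, the window occupies a fraction $B^{-1+o(1)}$ of its band if $\sigma\ge1$. Outside the windows the Hall conductance equals the number of Landau levels below the Fermi energy. Each window that is narrow compared with the level spacing contains an energy at which dynamical localization fails. The proof constructs barriers in phase space from a normal form and from percolating level sets of the potential.

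## 1. Introduction

The integer quantum Hall effect requires disorder to localize the states between the Landau levels without changing the Hall conductance. For smooth potentials there is a well-known explanation [KL82, Io82, Tr83]. The centre of a cyclotron orbit drifts along a level line of the potential, and long level lines occur only near one critical height. Each Landau band should therefore be localized except near one energy. This explanation does not need the disorder strength $\sigma$ to be smaller than the level spacing $B$. It only needs the drift to be slower than the cyclotron motion, which for unit correlation length means $\sigma\ll B^2$. For still stronger disorder the delocalized energies are expected to leave the Landau levels and float upwards [Kh84, La84].

The aim of this paper is to justify this picture for Gaussian random potentials throughout the range $\sigma\le B^{2-\epsilon}$, up to narrow windows around the Landau levels. The precise statement is Theorem 2.3.

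For Gaussian potentials, Fischer, Leschke and Müller [FLM00] proved pure-point spectrum at negative energies. They asked for a proof at strong disorder or at positive energies, in particular between Landau levels. Ueki [Ue04] obtained exponential and dynamical localization, again at low energies. For alloy-type potentials, localization in Landau bands is due to Combes and Hislop [CH96], who used percolation, and to Wang [Wa97]. Germinet, Klein and Schenker [GKS07] deduced dynamical delocalization from the jump of the Hall conductance, and [GKM09] allows unbounded couplings. These works concern separated bands or, in the last case, disorder so weak that only the tails of the bands overlap. Without a magnetic field, pure-point spectrum at every disorder has recently been announced for the Anderson model on $\mathbb Z^2$ [OA26]. That argument uses the symmetry of scattering matrices, which a magnetic field destroys.

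To our knowledge, no Hall plateau with a fixed index has been established for $\sigma\gg B$. In this regime many Landau bands are present at each energy. Moreover, once $\sigma\gg B^{3/2}$, the potential typically varies by many level spacings over one magnetic length. One then cannot expect ribbons in the plane on which the energy lies in a local spectral gap, as in [CH96]. We use instead one closed curve for each Landau level, drawn in the plane of suitably corrected guiding centres. From these curves we build an operator that almost preserves solutions of the Schrödinger equation and separates the middle of a large square from its boundary.

We do not determine the spectral type inside the windows. The conjecture that each window contains exactly one delocalized energy remains open.

Section 2 contains the main result and a Wegner estimate. Section 3 carries out a multi-scale analysis, and Section 4 draws its consequences for the spectrum and the Hall conductance. These parts adapt known methods. The new step is the initial estimate in Section 5. The Appendix proves a lemma on radial symbols.

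## 2. Basic Definitions and Main Result

### 2.1 Random Landau Operators

For $x\in\mathbb Z^2$ and $L\in\mathbb N_0$ let $\Lambda_L(x):=\{y\in\mathbb R^2:|y-x|_\infty<L+\frac12\}$ and $\Lambda_L:=\Lambda_L(0)$. The indicator function of $\Lambda_0(x)$ is $\chi_x$. We write $\|u\|_\Lambda$ for the norm in $L^2(\Lambda)$, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. For $B>0$ put
$$H(U):=\tfrac12(i\nabla+a)^2+U,\qquad a(x):=\tfrac B2(-x_2,x_1).$$
The spectrum of $H(0)$ consists of the Landau levels $E_n:=B(n+\frac12)$, $n\in\mathbb N_0$.

Throughout, $V=\gamma*\mathcal W$, where $\mathcal W$ is white noise on $\mathbb R^2$ and $\gamma$ has the following property.

**(G)** $\gamma\neq0$ is a non-negative Schwartz function, invariant under the symmetries of the square.

The covariance $e^{-|x|^2}$ is an example. The operator $H_\sigma:=H(\sigma V)$ is almost surely essentially self-adjoint on $C_0^\infty$. For $\sigma>0$ its spectrum is $\mathbb R$, and its integrated density of states $\mathbb E\operatorname{tr}\chi_0P_{E,\sigma}\chi_0$ is locally Lipschitz in $E$ [FLM00, Sect. 2]. Here $P_{E,\sigma}:=1_{]-\infty,E]}(H_\sigma)$.

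Let $\vartheta_j$ be the indicator function of $\{x_j>\frac12\}$. The *Hall conductance* of a projection $P$, in units of the conductance quantum, is
$$\Theta(P):=2\pi i\operatorname{tr}[P\vartheta_1P,P\vartheta_2P],$$
provided the commutator is trace class. The projection onto the first $n$ Landau levels has $\Theta=n$ [ASS94].

We use two standard estimates.

**Lemma 2.1.** *Let $G$ be a smooth centred Gaussian field with $\mathbb E|\partial^\alpha G(x)|^2\le s^2$ for all $x$ and $|\alpha|\le2$. Then, with a universal constant $c$,*
$$\mathbb P\Big\{\sup_{\Lambda_L}|G|>(c+t)s\Big\}\le2(2L+1)^2e^{-t^2/2},\qquad t\ge0 .$$

*Proof.* By Sobolev's inequality, the expected supremum over a unit square is at most $cs$. Apply the Borell–Sudakov–Tsirelson inequality and sum over the unit squares. ∎

An event is *overwhelming* if its complement has probability $O(L^{-p})$ for every $p$, where $L$ is the length under consideration. Let $\gamma_R$ be $\gamma$ times a fixed smooth radial cut-off, dilated so that it equals one for $|x|\le R/2$ and zero for $|x|\ge R$. Put $V_R:=\gamma_R*\mathcal W$. By Lemma 2.1, for each fixed $k$ it is overwhelming that $|V|\le C\log L$ and $|V-V_L|\le L^{-k}$ on $\Lambda_{L^k}$.

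**Lemma 2.2.** *Let $\theta\in C_0^\infty$ satisfy $|\nabla\theta|+|\Delta\theta|\le b$, and let $N$ be the $\frac12$-neighbourhood of $\operatorname{supp}\nabla\theta$. If $(H(U)-z)u=f$ on $N$, then*
$$\|[H(0),\theta]u\|\le Cb\Big(1+(\operatorname{Re}z)_++\sup_N|U|\Big)^{1/2}\big(\|u\|_N+\|f\|_N\big)$$
*with a universal constant $C$.*

*Proof.* Take a real $\phi\in C_0^\infty(N)$ that equals one on $\operatorname{supp}\nabla\theta$, and use
$$\tfrac12\|(i\nabla+a)\phi u\|^2=\operatorname{Re}\langle\phi u,\phi H(0)u\rangle+\tfrac12\|\,|\nabla\phi|\,u\|^2.\tag{2.1}$$
∎

### 2.2 Main Result

Fix $0<\delta<1$ and $A\ge2$. Define
$$\Delta_n:=(1+\sigma)B^{\delta-1}\min\{n+1,\;1+\sigma/B\},$$
$$I_\sigma:=\{E\le B^A:\ |E-E_n|\ge\Delta_n\text{ for all }n\in\mathbb N_0\}.$$

**Theorem 2.3.** *Assume* (G). *There is $B_0=B_0(\gamma,\delta,A)$ such that the following holds whenever*
$$B\ge B_0\quad\text{and}\quad0\le\sigma\le B^{2-2\delta}.\tag{2.2}$$

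(i) *Almost surely, the spectrum of $H_\sigma$ in $I_\sigma$ is pure point, and for each corresponding eigenfunction $\psi$ the norms $\|\chi_x\psi\|$ decay exponentially in $|x|$.*

(ii) *For every $q>0$, with the supremum taken over Borel functions,*
$$\mathbb E\sup_{|f|\le1}\big\|\langle x\rangle^qf(H_\sigma)1_{I_\sigma}(H_\sigma)\chi_0\big\|_2^2<\infty.$$

(iii) *For every $E\in I_\sigma$, almost surely $\Theta(P_{E,\sigma})=\#\{n:E_n<E\}$.*

(iv) *Let $\sigma>0$, $E_{n+1}\le B^A$ and $\Delta_{n+1}\le B/2$. Then there is $E_n^c$ with $|E_n^c-E_n|\le\Delta_n$ such that*
$$\sup_{t\in\mathbb R}\mathbb E\big\||x|^4e^{-itH_\sigma}g(H_\sigma)\chi_0\big\|_2^2=\infty$$
*for every $g\in C_0^\infty(\mathbb R)$ with $g(E_n^c)\ne0$.*

**Remarks 2.4.**

(a) Throughout (2.2) one has $\Delta_n\le2(n+1)B^{1-\delta}$. Thus the plateaux fill all but a vanishing fraction of the gaps between any fixed number of Landau levels.

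(b) If $\delta\le\frac12$ and $\sigma\le B^{3/2-\delta}$, then $\Delta_n\le4B^{1-\delta}$ for all $n$. The same conclusion then holds for every level below $B^A$, including those whose cyclotron radius far exceeds the correlation length.

(c) Let $B,\sigma>0$ be arbitrary, and consider the potential $\sigma V(x/\ell)$. A dilation turns the parameters into $(B\ell^2,\sigma\ell^2)$. For $\delta<\frac12$ the theorem therefore applies to every field and every disorder strength once $\ell$ is large. The windows have width $O(\ell^{2\delta-2})$.

(d) Heuristically, both exponents are natural. At $\sigma\sim B^2$ the drift and cyclotron frequencies become comparable. Within a distance $\sigma/B$ of a Landau level, tunnelling through saddle points is no longer small [CC88]. We prove no converse in either case.

From now on (2.2) is assumed, and $B_0$ is increased as needed. We work on the larger set
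$$J_\sigma:=\{E\le B^A:\ |E-E_n|\ge\Delta_n/2\text{ for all }n\}.$$
It contains $]-\infty,0]$, and it grows when $\sigma$ decreases. All length scales will satisfy $L\ge B^{2A}$, so that $B^A+\sigma\le2\sqrt L$.

### 2.3 A Wegner Estimate for Two Squares

Call $\Lambda_L(x)$ *$(s,E)$-non-resonant* if
$$\|(H_\sigma-E)\phi\|\ge2L^{-s}\|\phi\|$$
for all $\phi\in H^2(\mathbb R^2)$ with compact support in $\Lambda_L(x)$.

**Proposition 2.5.** *Let $s\ge9$, $L\ge B^{2A}$ and $|x-y|_\infty\ge10L$. With probability at least $1-C_sL^{8-s}$, for every $E\in J_\sigma$ one of the squares $\Lambda_L(x),\Lambda_L(y)$ is $(s,E)$-non-resonant. The constant does not depend on $B$ or $\sigma$.*

*Proof.* We may discard the event that $|V|>C\log L$ somewhere on the two squares. If $\sigma\le1/L$, both squares are then non-resonant, since $\operatorname{dist}(E,\operatorname{spec}H(0))\ge1/(2B)$.

Let $\sigma>1/L$, and denote the ordered Dirichlet eigenvalues of the two squares by $\mu_j$ and $\mu_k'$. By the diamagnetic heat-kernel bound, the Dirichlet restriction of $H(0)$ has at most $CL^2T$ eigenvalues below $T$. Hence only indices $j,k\le L^3$ can occur below $B^A+2$. If both squares are resonant at one energy, then $|\mu_j-\mu'_k|\le4L^{-s}$ for such a pair.

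Put $\xi:=\mathcal W(\Lambda_{2L}(x))/(4L+1)$, a standard normal variable. Then $V=V'+\xi u$, where $V'$ is independent of $\xi$ and $u=\gamma*1_{\Lambda_{2L}(x)}/(4L+1)$. Moreover,
$$\inf_{\Lambda_L(x)}u-\sup_{\Lambda_L(y)}u\ge c/L.$$
By the min-max principle, $\mu_j-\mu'_k$ increases in $\xi$ with slope at least $c\sigma/L\ge cL^{-2}$. Each of the $L^6$ pairs therefore contributes a probability of at most $CL^{2-s}$. ∎

## 3. Multi-Scale Analysis

We follow the scheme of [FS83, DK89]. As in [KSS98], long-range dependence is handled by requiring estimates that tolerate small changes of the potential.

**Definition 3.1.** A point $x\in\mathbb Z^2$ is *$(L,m,p,E)$-good* if the following holds for every real continuous $U$ with $|U-V_L|\le L^{-p-28}$ on $\Lambda_L(x)$. Every solution $u\in L^2\cap H^2_{\rm loc}$ of $(H(\sigma U)-E)u=0$ in $\Lambda_L(x)$ satisfies
$$\|\chi_xu\|\le e^{-mL}\|u\|_{\Lambda_L(x)}.$$
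We say that $\mathsf P(L,m,p)$ holds if, whenever $|x-y|_\infty\ge10L$,
$$\mathbb P\{\text{for every }E\in J_\sigma,\ x\text{ or }y\text{ is }(L,m,p,E)\text{-good}\}\ge1-L^{-p}.$$

The complement of this event is a projection of a Borel set. It is therefore measurable with respect to the completed sigma-algebra of the noise in $\Lambda_{2L}(x)\cup\Lambda_{2L}(y)$.

**Lemma 3.2.** *For every integer $p\ge12$ there is $C_p$, independent of $B$ and $\sigma$, with the following property. If $\ell\ge\max\{B^{2A},2C_p\}$ and $m\ell\ge3\log\ell$, then $\mathsf P(\ell,m,12)$ implies $\mathsf P(\ell^2,m',p)$, where*
$$m':=\Big(1-\frac{C_p}\ell\Big)\Big(m-\frac{\log(2\ell+1)}\ell\Big).$$

*Proof.* Put $L:=\ell^2$, $s:=p+9$ and $N:=p+1$. In this proof "good" means $(\ell,m,12,E)$-good, and "bad" means not good.

*Probabilistic part.* Consider the event that, for some $E\in J_\sigma$, the square $\Lambda_L(x)$ contains $2N$ bad points at mutual distances at least $10\ell$. Grouping these points into pairs and using independence, we bound its probability by $(2L+1)^{4N}\ell^{-12N}\le L^{-N}$.

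Discard this event for both $x$ and $y$. Discard also the exceptional event of Proposition 2.5, and require on both squares that
$$|V|\le C\log L,\qquad|V-V_\ell|+|V-V_L|\le L^{-p-28}.$$
The total probability discarded is at most $L^{-p}$.

*Deterministic part.* Fix $E\in J_\sigma$. By symmetry we may assume that $\Lambda_L(x)$ is $(s,E)$-non-resonant. Let $U$ and $u$ be as in Definition 3.1 at scale $L$. Then $|U-V_\ell|\le\ell^{-40}$ and $\sigma|U-V|\le L^{-s}$. Define
$$f(r):=\max_{|z-x|_\infty=r}\|\chi_zu\|,\qquad F(r):=\max_{r'\le r}f(r'),\qquad q:=(2\ell+1)e^{-m\ell}\le\ell^{-1}.$$
Call a radius $r\le L-\ell$ good if all points at distance $r$ from $x$ are good. For such $r$,
$$f(r)\le q\max_{|r'-r|\le\ell}f(r').\tag{3.1}$$
The remaining radii lie in fewer than $2N$ intervals of length $20\ell$.

For $3\le r\le L$, apply non-resonance to $\theta u$, where $\theta=1$ on $\Lambda_{r-2}(x)$ and $\operatorname{supp}\theta\subset\Lambda_{r-1}(x)$. Lemma 2.2 gives
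$$F(r)\le L^{s+2}\max_{r-2\le r'\le r}f(r').\tag{3.2}$$

Let $j:=2s+6$. Suppose that $(2j+1)\ell\le r\le L-\ell$ and that all radii in $[r-(2j+1)\ell,r]$ are good. Apply (3.2) at $r-j\ell$, and then (3.1) $j$ times. This yields
$$F(r-j\ell)\le L^{s+2}q^jF(r)\le F(r)/2.$$
So either $F(r)=0$, or the maximum defining $F(r)$ is attained at a good radius. In both cases $F(r)\le qF(r+\ell)$.

This inequality holds for all but $C_p$ of the radii $0,\ell,\dots,L-\ell$. Hence $f(0)\le q^{\ell-C_p}F(L)\le e^{-m'L}\|u\|_{\Lambda_L(x)}$. ∎

**Theorem 3.3.** *Let $L_0\ge B^{2A}$, $m_0:=10L_0^{-1}\log L_0$ and $L_{k+1}:=L_k^2$. If $\mathsf P(L_0,m_0,12)$ holds, then for every integer $p\ge12$ the property $\mathsf P(L_k,m_0/4,p)$ holds for all $k\ge k(p)$. The index $k(p)$ does not depend on $\sigma$.*

*Proof.* Iterate Lemma 3.2 with $p=12$. For large $B_0$ the resulting rates obey
$$m_k\ge m_0\prod_j\Big(1-\frac{C_{12}}{L_j}\Big)-\sum_j\frac{\log(2L_j+1)}{L_j}\ge\frac{m_0}2.$$
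In particular $m_kL_k\ge5\log L_k$, so the iteration continues. For a given $p$, apply the lemma once more at every sufficiently large $L_k$. ∎

## 4. Pure-Point Spectrum and Hall Conductance

We need a local trace bound. Since $(1+t^2)1_{\{t\le B^A\}}\le C_Be^{-t}$, the Feynman–Kac–Itô formula for unbounded semigroups [BLM04] gives
$$\operatorname{tr}\chi_x(1+H_\sigma^2)P_{B^A,\sigma}\chi_x\le\tau_x:=C_B\int_{\Lambda_0(x)}\mathbf E_y\exp\Big(B^2\!\int_0^1|V(b(t))|\,dt\Big)dy.\tag{4.1}$$
Here $\mathbf E_y$ averages over the Brownian bridge $b$ from $y$ to $y$. The variables $\tau_x$ are identically distributed and do not depend on $\sigma$. By Jensen's inequality they have moments of all orders. Constants in this section may depend on $B$.

**Proposition 4.1.** *Under the hypothesis of Theorem 3.3, assertions* (i) *and* (ii) *of Theorem 2.3 hold with $J_\sigma$ in place of $I_\sigma$. Moreover, for every $q$,*
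$$\mathbb E\|\chi_xP_{E,\sigma}\chi_0\|_2^2\le C_q\langle x\rangle^{-q}\quad\text{for all }E\in I_\sigma,\tag{4.2}$$
*with $C_q$ independent of $E$ and $\sigma$.*

*Proof.* Put $m:=m_0/4$. By (4.1), the operator $\langle x\rangle^{-2}P_{B^A,\sigma}$ is almost surely Hilbert–Schmidt. Hence spectrally almost every $E\in J_\sigma$ admits a solution $u\ne0$ with $\langle x\rangle^{-2}u\in L^2$ [PSW89]. Choose $x$ with $\chi_xu\ne0$.

By the Borel–Cantelli lemma, the following holds almost surely, for every $x$ and all large $k$. First, $|V-V_{L_k}|\le L_k^{-40}$ on $\Lambda_{40L_{k+1}}(x)$. Second, the event in $\mathsf P(L_k,m,12)$ occurs for all $y$ with $10L_k\le|y-x|_\infty\le30L_{k+1}$.

For large $k$ the point $x$ is not good, because $u$ is polynomially bounded. So all these points $y$ are good. If $20L_k\le|y-x|_\infty\le20L_{k+1}$, we may therefore iterate the goodness estimate $\lfloor|y-x|_\infty/2L_k\rfloor$ times, starting from $y$. Thus $u$ decays exponentially and $E$ is an eigenvalue. This proves (i).

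Let $(\psi_j)$ be an orthonormal eigenbasis for $J_\sigma$. Then
$$\sup_{|f|\le1}\|\chi_yf(H_\sigma)1_{J_\sigma}(H_\sigma)\chi_0\|_2\le S(y):=\sum_j\|\chi_y\psi_j\|\,\|\chi_0\psi_j\|\le(\tau_0\tau_y)^{1/2}.$$
Choose $k$ with $10L_k\le|y|_\infty<10L_{k+1}$, and put $\Lambda:=\Lambda_{L_k}\cup\Lambda_{L_k}(y)$. Outside an event of probability $C_pL_k^{-p}$, each summand of $S(y)$ is at most $e^{-mL_k}\|\psi_j\|_\Lambda^2$. Then $S(y)\le e^{-mL_k}\sum_{z\in\Lambda}\tau_z$. By Schwarz's inequality, $\mathbb ES(y)^2$ decays faster than any power of $|y|$. This proves (ii).

For $E\in I_\sigma$, the set $J_\sigma$ contains $]-\infty,0]$ and $[E-1/(2B),E]$. Hence $1_{]-\infty,E]}=f+g$, where $|f|\le1_{J_\sigma}$ and $g$ ranges over a bounded subset of $C_0^\infty([-1,B^A])$. The term $f$ has just been estimated.

For $g$, note that a function in the range of $(H_\sigma-z)^{-1}\chi_0$ solves the homogeneous equation outside $\Lambda_0$. Apply Lemma 2.2 to $k$ nested cut-offs around $x$, with gradients of order $1/|x|$. For bounded $z$ and large $|x|$ this gives
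$$\|\chi_x(H_\sigma-z)^{-1}\chi_0\|\le C_k|\operatorname{Im}z|^{-k-1}|x|^{-k}\Big(1+\sup_{|y|\le3|x|}|V(y)|\Big)^{k/2}.$$
By the Helffer–Sjöstrand formula, $\|\chi_xg(H_\sigma)\chi_0\|$ obeys the same bound without the power of $\operatorname{Im}z$. The trace norm of this operator is at most $C(\tau_0\tau_x)^{1/2}$. The product of the two norms bounds the squared Hilbert–Schmidt norm, and (4.2) follows from Lemma 2.1. ∎

The next proposition is a version of the stability of the Hall conductance [BES94, ASS94, GKS07]. As in [Th24], we obtain integrality from the theory of Helton–Howe [HH73] and Carey–Pincus [CP77]. It states that if $T$ is bounded, $[T^*,T]$ is trace class, and the essential spectrum of $T$ has area zero, then
$$\pi\operatorname{tr}[T^*,T]=-\int_{\mathbb C}\operatorname{ind}(T-z)\,d^2z.\tag{4.3}$$

**Proposition 4.2.** *Let $(E,\sigma)$ run over a segment in $]-\infty,B^A]\times[0,B^2]$ that contains no point $(E_n,0)$. Suppose that*
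$$\mathbb E\|\chi_xP_{E,\sigma}\chi_0\|_2^2\le C\langle x\rangle^{-7}$$
*uniformly on the segment. Then there is one integer to which $\Theta(P_{E,\sigma})$ is almost surely equal at each point of the segment.*

*Proof.* Write $P:=P_{E,\sigma}$, $D_j:=[\vartheta_j,P]$ and $T_j:=P\vartheta_jP$. Then $[T_1,T_2]=P[D_1,D_2]P$, and
$$D_1D_2=\sum_{x,y,z}\big(\vartheta_1(x)-\vartheta_1(y)\big)\big(\vartheta_2(y)-\vartheta_2(z)\big)\chi_xP\chi_yP\chi_z.\tag{4.4}$$
For fixed $u=x-y$ and $v=y-z$, exactly $|u_1||v_2|$ coefficients are non-zero. Since $\sum_u|u|\langle u\rangle^{-7/2}<\infty$, the series converges in expected trace norm, uniformly on the segment.

*Integrality.* We have $0\le T_j\le1$, and the operator $(T_1-T_1^2)(T_2-T_2^2)=PD_1^2D_2^2P$ is compact. Hence the essential spectrum of $T:=T_1+iT_2$ lies on the boundary of the unit square. By (4.3), $\Theta(P)=-\operatorname{ind}(T-\frac{1+i}2)\in\mathbb Z$.

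*Non-randomness.* A unit shift changes $\vartheta_1$ by the indicator function $\Sigma$ of a strip. An expansion like (4.4), using $P=P^2$, shows that $\Sigma D_2$ is trace class. Since $D_2P+PD_2=D_2$,
$$\operatorname{tr}P[[\Sigma,P],D_2]P=-\operatorname{tr}\Sigma D_2\Sigma=0.$$
The last trace vanishes because $\chi_xD_2\chi_x=0$ for all $x$. The same argument applies to $\vartheta_2$. By covariance under magnetic translations and ergodicity, $\Theta(P)$ is almost surely constant.

*Continuity.* Let $(E',\sigma')\to(E,\sigma)$, and write $P':=P_{E',\sigma'}$. Almost surely $E$ is not an eigenvalue of $H_\sigma$, by the continuity of the integrated density of states. The operators have a common core, so $P'\to P$ strongly.

For $\phi\in C_0^\infty$, formulas (2.1) and (4.1) show that $(1+H(0))^{1/2}\phi P'$ is bounded uniformly in $(E',\sigma')$. Since $\chi_x(1+H(0))^{-1/2}$ is compact, $\chi_x(P'-P)\chi_y\to0$ in operator norm. Its trace norm is at most $2(\tau_x\tau_y)^{1/2}$, so it also tends to zero in mean-square Hilbert–Schmidt norm.

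By the uniform convergence of (4.4), $\mathbb E\,\Theta(P)$ is continuous along the segment. Being an integer, it is constant. ∎

## 5. Proof of the Main Theorem 2.3

What remains is the initial estimate.

**Theorem 5.1.** *There is $A'\ge2A$, depending only on $A$, such that under* (2.2) *the property $\mathsf P(L_0,m_0,12)$ holds for $L_0:=\lceil B^{A'}\rceil$ and $m_0:=10L_0^{-1}\log L_0$.*

We first deduce the main theorem from it.

*Proof of Theorem 2.3.* Assertions (i) and (ii) follow from Proposition 4.1.

If $E\in I_\sigma$, then $E\in I_{\sigma'}$ for all $\sigma'\in[0,\sigma]$. By (4.2) and Proposition 4.2, $\Theta(P_{E,\sigma})=\Theta(P_{E,0})$. This is (iii).

For (iv), put $E_\pm:=E_n\pm\Delta_n$. The sequence $\Delta_k$ is non-decreasing and $\Delta_k/(k+1)$ is non-increasing. Hence $\Delta_{n+1}\le B/2$ implies $\Delta_n+\Delta_k\le|k-n|B$ for $k\ne n$. So $E_\pm\in I_\sigma$, and the Hall conductances at these energies are $n$ and $n+1$.

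Suppose that (iv) fails. By compactness there are finitely many $g_j,\psi_j\in C_0^\infty$ such that $\sum_j\psi_jg_j=1$ on $[E_-,E_+]$ and the supremum in (iv) is finite for each $g_j$.

For $E\in[E_-,E_+]$ and $0<\eta<\frac12$, let $F$ be the function $1_{]E_-,E]}$ mollified at scale $\eta$. The Fourier transform of $F\psi_j$ has $L^1$-norm $O(\log(1/\eta))$. The difference $1_{]E_-,E]}-\sum_jF\psi_jg_j$ is bounded and supported within distance $\eta$ of $\{E_-,E\}$. Fourier inversion and the Lipschitz continuity of the integrated density of states give
$$\mathbb E\|\chi_x(P_{E,\sigma}-P_{E_-,\sigma})\chi_0\|_2^2\le C\big(|x|^{-8}\log^2(1/\eta)+\eta\big).$$
Take $\eta=|x|^{-8}$ and use (4.2) at $E_-$. Proposition 4.2 then shows that the Hall conductance is constant on $[E_-,E_+]$, a contradiction. This last argument follows [GKS07]. ∎

### 5.1 Closed Curves in the Level Sets

Let $V^{[\rho]}(x)$ be the average of $V$ over the circle of radius $\rho$ about $x$, with $V^{[0]}:=V$. An *$L$-circuit* is a closed curve in $\{L/8\le|x|\le L/2\}$ with non-zero winding number about the origin.

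**Lemma 5.2.** *If $A'$ is large enough and $L=\lceil B^{A'}\rceil$, then with overwhelming probability there is an $L$-circuit on which $V^{[\rho]}\le1/B$. The probability bound is uniform in $0\le\rho\le B^A$.*

For a fixed kernel, near-critical estimates of this type are due to Muirhead and Vanneuville [MV20]. We adapt their method, because we need uniformity in $\rho$. Three published results enter.

* A Gaussian field with non-negative covariance is positively associated [Pi82].
* Consider a positively associated bond percolation on $\mathbb Z^2$ that is invariant under all lattice symmetries. If a rectangle of aspect ratio 4 is crossed the short way with probability at least $1/3$, then it is crossed the long way with probability at least a universal positive constant [KT23].
* Suppose that a randomized algorithm determines an event from independent variables, and reads each variable with probability at most $\mathsf r$. Then the probability $P$ of the event satisfies $P(1-P)\le\mathsf r\sum_i\operatorname{Inf}_i$. Here $\operatorname{Inf}_i$ is the probability that resampling the $i$-th variable changes the outcome. See [OSSS05], and [MV20] for Gaussian variables.

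*Proof. Discretization.* Let $\varepsilon:=1/(2\lceil B^2\rceil)$, and tile the plane by squares $C_i$ of side $\varepsilon$. Let $k\ge0$ be the circle average of $\gamma_B$ at radius $\rho$. It vanishes outside the disc of radius $D:=2B^A$. Put
$$F(x):=\sum_i\xi_ik_i(x),\qquad\xi_i:=\varepsilon^{-1}\mathcal W(C_i),\qquad k_i(x):=\varepsilon^{-1}\!\int_{C_i}k(x-y)\,dy.$$
The $\xi_i$ are independent standard normal variables. By Poincaré's inequality, the derivatives of $V^{[\rho]}-F$ up to order two have standard deviation $O(B^{-2})$. Averaging over circles does not increase Sobolev norms, so this bound is uniform in $\rho$. By Lemma 2.1 it is overwhelming that
$$|V^{[\rho]}-F|\le\frac1{8B},\qquad|\nabla V^{[\rho]}|\le\sqrt B\qquad\text{on }\Lambda_L.\tag{5.1}$$

*Arm estimate.* In any square, either $\{V^{[\rho]}<\frac1{16B}\}$ has a horizontal crossing or $\{V^{[\rho]}>-\frac1{16B}\}$ has a vertical one. By symmetry, the first event has probability at least $\frac12$.

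Declare an edge of $\varepsilon\mathbb Z^2$ open if $V^{[\rho]}\le\frac1{8B}$ on it. By (5.1), lattice squares in $\Lambda_L$ have open crossings with probability at least $\frac13$. By [Pi82] and [KT23], every annulus $\{R\le|x|_\infty\le2R\}$ with integer $R\le L/2$ therefore contains an open circuit with probability at least $2c_1$, where $c_1>0$ is universal.

Call a point *blocked* if $F>\frac1{4B}$ there. By (5.1), a blocked path crosses such an annulus with probability at most $1-c_1$. The annuli with $R=4^j\lceil2D\rceil$ are independent. So a blocked path joins $\Lambda_{\lceil4D\rceil}(z)$ to distance $s\le L$ from $z\in\mathbb Z^2$ with probability at most $C(D/s)^{c_2}$, where $0<c_2<1$ is universal.

*Sharp threshold.* Let $R:=\lfloor L/6\rfloor$. Replacing each $\xi_i$ by $\xi_i-t$, with $t\ge0$, changes $F$ into $F_t:=F-t\varepsilon^{-1}\int k$. Let $P(t)$ be the probability that $\{F_t>\frac1{4B}\}$ crosses the annulus with this $R$. The arm estimate also holds for $F_t$.

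To determine the crossing event, choose an integer $j\in[R,2R]$ uniformly. Then explore, unit square by unit square, the blocked components that meet the contour $|x|_\infty=j$. The variable $\xi_i$ is read only if the $2D$-neighbourhood of $C_i$ meets this contour or is joined to it by a blocked path. Averaging over $j$ gives $\mathsf r\le C(D/R)^{c_2}$.

The event is increasing in every $\xi_i$. Let $q_i$ be its conditional probability given the other variables, and let $\Phi$ be the standard normal distribution function. Then
$$-P'(t)=\sum_i\mathbb E\,\Phi'\big(\Phi^{-1}(q_i)\big)\ge c\sum_i\mathbb E\,2q_i(1-q_i)=c\sum_i\operatorname{Inf}_i\ge\frac c{\mathsf r}P(1-P).$$
We integrate up to $t:=\varepsilon/(2B\int\gamma)$, using $1-P\ge c_1$. This gives
$$P(t)\le\exp\big(-cB^{-3}(R/D)^{c_2}\big).$$
If $A'\ge2A+4/c_2$, this is smaller than any power of $L$.

In the absence of a crossing, planar duality gives a circuit in the annulus on which $F_t<\frac3{8B}$. It is an $L$-circuit, and on it $V^{[\rho]}\le\frac3{8B}+\frac1{2B}+\frac1{8B}=\frac1B$. ∎

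### 5.2 Averaging over the Cyclotron Motion

This subsection and the next are deterministic. Put $\hbar:=1/B$ and $\Pi:=-i\nabla-a$. Define the cyclotron vector and the guiding centre by
$$r:=\hbar(-\Pi_2,\Pi_1),\qquad X:=x-r.$$
Then $[r_1,r_2]=[X_2,X_1]=i\hbar$, and $X$ commutes with $r$. Let $\operatorname{Op}(b)$ be the Weyl quantization of a symbol $b(X,r)$ with respect to these two canonical pairs. Multiplication by $v(x)$ is $\operatorname{Op}(v(X+r))$. The operator
$$h_0:=B^{-2}H(0)=\operatorname{Op}(|r|^2/2)$$
is a harmonic oscillator in $r$, with eigenvalues $e_n:=\hbar(n+\frac12)$.

Fix $0<\kappa<1$, an order $K$, and a bounded set $\mathcal B$ of real functions in $C_b^\infty(\mathbb R^2)$. We study
$$h:=h_0+\lambda v(x),\qquad v\in\mathcal B,\quad0\le\lambda\le\hbar^\kappa.$$
We write $T\approx T'$ if $T-T'$ extends to an operator of norm $O(\hbar^K)$. All constants depend only on $\kappa$, $K$ and $\mathcal B$.

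For $\mu=1$ or $\mu=\hbar^{1/2-\kappa/4}$, let $S_\mu$ be the class of symbols with $|\partial^\alpha b|\le C_\alpha\mu^{-|\alpha|}$. We use the following facts from [Zw12, Chap. 4] and [DS99, Chaps. 7, 8].

* Symbols in $S_\mu$ give uniformly bounded operators.
* The symbol of a product has the Moyal expansion, whose remainder after $j$ terms lies in $(\hbar/\mu^2)^jS_\mu$. In particular, a product of operators whose symbols have disjoint supports is $\approx0$.
* Conjugation by $e^{ith_0/\hbar}$ replaces $b$ exactly by $b\circ R_t$, where $R_t$ rotates $r$ through the angle $t$.
* Let $\varphi\in C_0^\infty(\mathbb R)$ and $e_*\ge1$. Then $\varphi(h_0/e_*)\approx\operatorname{Op}(b)$ with $b\in S_1$, where $b$ equals $\varphi(|r|^2/2e_*)$ wherever that function is locally constant. This is uniform in $e_*$, as one sees by rescaling $r$.

**Proposition 5.3.** *There is a unitary $\mathcal U$, preserving the domain of $h_0$, such that*
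$$\mathcal U^*h\,\mathcal U\approx\bigoplus_{n\ge0}\big(e_n+\lambda\operatorname{Op}(w_n)\big),\tag{5.2}$$
*where the sum refers to the eigenspaces of $h_0$. The real symbols $w_n(X)$ are bounded in $S_1$ uniformly in $n$, and*
$$|w_n-v|\le C\lambda|\nabla v|^2+C\hbar(n+1),\tag{5.3}$$
$$\big|w_n-v^{[\sqrt{2e_n}]}\big|\le C(\lambda+\hbar).\tag{5.4}$$
*For $b\in S_1$, both $\mathcal U^*\operatorname{Op}(b)\mathcal U$ and $\mathcal U\operatorname{Op}(b)\mathcal U^*$ are $\approx$ operators with symbols in $S_1$ supported in $\operatorname{supp}b$.*

The construction is the averaging method of Weinstein [We77]. What matters for us is the factor $|\nabla v|^2$ in (5.3). Level mixing changes the effective potential by $O(\lambda)$, which may be far larger than $\hbar$, but this change disappears at critical points. At low orders this was observed by Haldane and Yang [HY97].

*Proof.* For $b\in S_1$ define
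$$\bar b:=\frac1{2\pi}\int_0^{2\pi}b\circ R_t\,dt,\qquad\mathcal Tb:=\frac1{2\pi}\int_0^{2\pi}t\,b\circ R_t\,dt.$$
Integration by parts gives $\frac i\hbar[h_0,\operatorname{Op}(\mathcal Tb)]=\operatorname{Op}(b-\bar b)$.

Choose an integer $M\ge2$ with $\kappa M\ge K$. Suppose that $h$ has been conjugated to
$$h_0+\sum_{1\le k<M}\lambda^k\operatorname{Op}(b_k)+O(\lambda^M)$$
with real $b_k\in S_1$, of which $b_1,\dots,b_{j-1}$ are radial in $r$. Put $G:=\operatorname{Op}(\mathcal Tb_j)$, and apply $e^{i\lambda^jG/\hbar}(\cdot)e^{-i\lambda^jG/\hbar}$.

The map $\frac i\hbar[G,\cdot]$ preserves $\operatorname{Op}(S_1)$ and sends $h_0$ to $\operatorname{Op}(\bar b_j-b_j)$. By Taylor's formula the result has the same form as before. The symbol $b_j$ is replaced by $\bar b_j$, and iterated Moyal brackets are added to the $b_k$ with $k>j$.

After $M-1$ steps we obtain $h_0+\lambda\operatorname{Op}(w)$, where $w:=\sum_k\lambda^{k-1}b_k$ is radial in $r$ and $b_1(X,r)=v^{[|r|]}(X)$. The same Taylor expansion, followed by the Moyal expansion, proves the assertion on supports.

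Put $g(X):=|\nabla v(X)|$, and consider two conditions on a symbol:
$$\text{(a)}\ \ |\nabla_{X,r}b(X,0)|\le C(g+\hbar),\qquad\text{(b)}\ \ |b(X,0)|\le C(g^2+\hbar).$$
The symbol $v(X+r)$ satisfies (a). Both conditions are preserved by $b\mapsto\bar b$ and by $\mathcal T$. A Moyal bracket equals the Poisson bracket up to $\hbar S_1$, so the bracket of two symbols satisfying (a) satisfies both (a) and (b). By induction, all $b_k$ with $k\ge2$ satisfy (b). Since $w$ is even in $r$, it follows that
$$|w(X,r)-v(X)|\le C\lambda(g^2+\hbar)+C|r|^2.$$
Clearly also $|w-b_1|\le C\lambda$.

Finally, $\operatorname{Op}(w)$ commutes with $h_0$. On the $n$-th eigenspace it acts as $\operatorname{Op}(w_n)$, where $w_n(X)$ is the expectation of the quantization of $w(X,\cdot)$ in the $n$-th oscillator state. The derivatives of $w_n$ are the corresponding expectations for $\partial_X^\alpha w$, so they are bounded uniformly in $n$. By Lemma A.1, $w_n(X)=w(X,r)+O(\hbar^2)$ for $|r|^2=2e_n$. This gives (5.3) and (5.4). ∎

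### 5.3 Barriers in Phase Space

Let $e_*\ge10$, $e\le e_*$ and $L\ge100\sqrt{e_*}$. Define
$$N_n:=\min\{n+1,\,1+\lambda/\hbar\},\qquad v_n:=\begin{cases}v&\text{if }N_n=n+1,\\ v^{[\sqrt{2e_n}]}&\text{otherwise.}\end{cases}$$
By (5.3) and (5.4),
$$|w_n-v_n|\le C\lambda|\nabla v_n|^2+C\hbar N_n.\tag{5.5}$$
Let $\Xi$ be the indicator function of $\{|x|\ge3L/4\}$.

**Proposition 5.4.** *Suppose that for every $n$ with $e_n<3e_*$,*

* $|e-e_n|\ge\lambda\hbar^{1-\kappa}N_n$, *and*
* *there is an $L$-circuit $\Gamma_n$ on which $\operatorname{sgn}(e-e_n)\,v_n\le\hbar$.*

*Then, for small $\hbar$, there are operators $Q,Q',Z$ of norm $O(1)$ such that $Q$ preserves the domain of $h_0$ and*
$$(h-e)Q\approx Q'(h-e),\tag{5.6}$$
$$\chi_0(1-Q)\approx Z(h-e),\tag{5.7}$$
$$\Xi Q\approx0,\qquad Q'\Xi\approx0,\qquad Z\Xi\approx0.\tag{5.8}$$
*The constants do not depend on $e$, $e_*$, $L$ or the circuits.*

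*Proof.* Put $\mu:=\hbar^{1/2-\kappa/4}$, so that $\hbar\ll\mu^2\ll\hbar^{1-\kappa}$. In Steps 1 and 2 we fix $n$ and assume $\lambda>0$. Put $t_n:=(e-e_n)/\lambda$. We assume $t_n>0$; otherwise we reverse the signs of $t_n$, $v_n$ and $w_n$.

*Step 1: thickening the circuit.* Let $C_2\ge1$ bound the gradient and the Hessian of $v_n$, and put $\tau:=1/(4C_2)$. Let $\Gamma'$ be the image of $\Gamma_n$ under the map $X\mapsto X-\tau\nabla v_n(X)$. This map moves points by less than one, so $\Gamma'$ still winds around the origin.

Let $X\in\Gamma_n$ and $g:=|\nabla v_n(X)|$, and let $Y$ lie within $2\mu$ of the image of $X$. By Taylor's formula,
$$v_n(Y)\le\hbar-\tau g^2+2\mu g+C_2(\tau^2g^2+4\mu^2)\le-\tfrac\tau2g^2+C\mu^2.$$
Also $|\nabla v_n(Y)|\le2g+C\mu$. Since $\lambda$ is small, the negative term absorbs the gradient term in (5.5). Hence $w_n(Y)\le C\mu^2N_n$. As $t_n\ge\hbar^{1-\kappa}N_n$, the symbol $f:=t_n-w_n$ satisfies
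$$f\ge\mu^2\quad\text{within distance }2\mu\text{ of }\Gamma'.$$

Let $\Omega$ be the closed $\mu$-neighbourhood of $\Gamma'$. On $\Omega$, Taylor's formula gives $0\le f-\mu|\nabla f|+C\mu^2$. The derivatives of $f$ are bounded, so
$$|\partial^\alpha f|\le C_\alpha\min\{f,1\}\,\mu^{-|\alpha|}\quad\text{on }\Omega,\qquad|\alpha|\ge1.\tag{5.9}$$

*Step 2: an intertwining relation on one level.* Let $\mathcal O$ be the component of $\mathbb R^2\setminus\Gamma'$ that contains the origin. Let $\beta_n\in S_\mu$ be its indicator function, mollified at scale $\mu$. Then $\operatorname{supp}\nabla\beta_n\subset\Omega$. Moreover, $\beta_n=1$ for $|X|\le L/8-2$, and $\beta_n=0$ for $|X|\ge L/2+2$.

Call a symbol $c(X)$ *admissible* if it is supported in $\Omega$ and satisfies $|\partial^\alpha c|\le C_\alpha\min\{f,1\}\mu^{-|\alpha|}$ for all $\alpha$. By the Moyal expansion and (5.9),
$$[\operatorname{Op}(f),\operatorname{Op}(\beta_n)]\approx\operatorname{Op}(c)$$
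with an admissible $c$. For any admissible $c$, the bound (5.9) shows that $c/f\in S_\mu$ and that
$$\operatorname{Op}(c)\approx\operatorname{Op}(c/f)\operatorname{Op}(f)+(\hbar/\mu^2)\operatorname{Op}(c')$$
with another admissible $c'$. The constant $t_n$ does not enter the remainders.

Since $\hbar/\mu^2=\hbar^{\kappa/2}$, finitely many iterations give a symbol $d_n\in S_\mu$, supported in $\Omega$, with
$$\operatorname{Op}(f)\operatorname{Op}(\beta_n)\approx\operatorname{Op}(\beta_n+d_n)\operatorname{Op}(f).\tag{5.10}$$
All bounds are uniform in $n$. If $\lambda=0$, we define $\beta_n$ in the same way and put $d_n:=0$.

*Step 3: summing over the levels.* Choose $\varphi\in C_0^\infty(]-1,3[)$ equal to one on $[0,2]$, and write $\Phi_0:=\varphi(h_0/e_*)$. Put
$$Q_0:=\bigoplus_n\varphi(e_n/e_*)\operatorname{Op}(\beta_n),\qquad Q_0':=\bigoplus_n\varphi(e_n/e_*)\operatorname{Op}(\beta_n+d_n),$$
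and let $Q:=\mathcal UQ_0\mathcal U^*$ and $Q':=\mathcal UQ_0'\mathcal U^*$. Then (5.6) follows from (5.2) and (5.10).

Let $\beta(X)\in S_1$ equal one for $|X|\le L/2+3$ and zero for $|X|\ge L/2+4$. Then
$$Q_0\approx\operatorname{Op}(\beta)\Phi_0T,\qquad Q_0'\approx T'\operatorname{Op}(\beta)\Phi_0$$
with uniformly bounded $T$ and $T'$. Up to $O(\hbar^K)$, the symbol of $\Phi_0$ is supported in $|r|\le3\sqrt{e_*}$. So the symbol of $\operatorname{Op}(\beta)\Phi_0$ is supported in $|X+r|<3L/4-1$.

Write $\Xi=\Xi\zeta$ with a smooth $\zeta(x)$ supported in $|x|\ge3L/4-1$. The support assertion of Proposition 5.3 now gives $\Xi Q\approx0$ and $Q'\Xi\approx0$.

*Step 4: the middle of the square.* Let $\zeta_0(x)$ be smooth, equal to one on $\Lambda_0$, and supported in $|x|\le2$. Then
$$\zeta_0(1-Q)=\zeta_0\,\mathcal U(\Phi_0-Q_0)\mathcal U^*+\zeta_0\,\mathcal U(1-\Phi_0)\mathcal U^*.$$
The symbols $1-\beta_n$ vanish for $|X|\le L/8-2$. By the argument of Step 3, the first term is $\approx0$.

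The second term is $\approx\operatorname{Op}(c)$, where $c\in S_1$ is supported in
$$\{|X+r|\le2,\ |r|^2\ge4e_*\}.$$
On this set the symbol $p$ of $h-e$ satisfies $p\ge|r|^2/5$. So $c/p$ and all its derivatives are $O(\langle r\rangle^{-2})$. The Moyal expansion against the quadratic part of $p$ terminates. Hence
$$\operatorname{Op}(c)\approx\operatorname{Op}(c/p)(h-e)+\hbar\operatorname{Op}(c')$$
with $c'\in S_1$ supported in $\operatorname{supp}c$. By iteration, $\operatorname{Op}(c)\approx\operatorname{Op}(z)(h-e)$, where $z\in S_1$ is supported in $|X+r|\le2$. The operator $Z:=\chi_0\operatorname{Op}(z)$ satisfies (5.7) and $Z\Xi\approx0$. ∎

### 5.4 Proof of Theorem 5.1

Take $A'$ from Lemma 5.2, and put $L:=L_0$, $\kappa:=\delta/2$ and $e_*:=B^A$. Choose $K$ so that $\hbar^K\le L^{-42}$. By covariance under magnetic translations, it suffices to describe the argument for the square $\Lambda_L$.

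*The overwhelming events.* Apply Lemma 2.1 to $\partial^\alpha V$ with $t=(1+|\alpha|)\log L$, and sum over $\alpha$. It is then overwhelming that
$$|\partial^\alpha V|\le C_\alpha\log L\quad\text{on }\Lambda_{L+1}\text{ for all }\alpha.$$
Let $\zeta$ be a cut-off with uniformly bounded derivatives, equal to one on $\Lambda_L$ and supported in $\Lambda_{L+1}$. Set
$$v:=\frac{\zeta V}{\log L},\qquad\lambda:=\frac{\sigma\log L}{B^2}\le\hbar^\kappa.$$
Then $v$ belongs to a fixed bounded set $\mathcal B$, and $B^2h$ agrees with $H_\sigma$ on $\Lambda_L$.

There are $O(B^{A+1})$ levels with $e_n<3e_*$. Apply Lemma 5.2 to $V$ and to $-V$, for $\rho=0$ and for all the corresponding radii $\rho=\sqrt{2e_n}$. With overwhelming probability, all circuits required in Proposition 5.4 exist, whatever the value of $e$. We also require that $|V-V_L|\le L^{-40}$ on $\Lambda_L$.

For $E\in J_\sigma$ and $e:=E/B^2$, we have
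$$|e-e_n|\ge\frac{\Delta_n}{2B^2}\ge\frac{\lambda\hbar^{1-\delta}N_n}{2\log^2L}\ge\lambda\hbar^{1-\kappa}N_n.$$
So Proposition 5.4 applies simultaneously to all $E\in J_\sigma$.

*Non-resonance implies goodness.* Suppose that $\Lambda_L$ is $(21,E)$-non-resonant. Let $|U-V_L|\le L^{-40}$, and let $u$ solve $(H(\sigma U)-E)u=0$ in $\Lambda_L$, with $\|u\|_{\Lambda_L}=1$. Choose $\theta$ equal to one on $\Lambda_{L-2}$ and supported in $\Lambda_{L-1}$. Then
$$(h-e)\theta u=f_1+f_2,\qquad f_1:=\sigma B^{-2}(V-U)\theta u,\quad f_2:=[h_0,\theta]u.$$
Here $\|f_1\|\le2L^{-40}$ and $f_2=\Xi f_2$. By Lemma 2.2, $\|f_2\|\le L$.

Put $\psi:=Q\theta u$. Relations (5.6)–(5.8) give
$$\|(h-e)\psi\|+\|\Xi\psi\|+\|\chi_0(u-\psi)\|\le CL^{-40}.$$
Another application of Lemma 2.2 yields $\|(H_\sigma-E)\theta\psi\|\le L^{-38}$. By non-resonance, $\|\theta\psi\|\le L^{-17}$. Therefore
$$\|\chi_0u\|\le L^{-17}+CL^{-40}\le L^{-10}=e^{-m_0L},$$
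and the origin is $(L,m_0,12,E)$-good.

*Conclusion.* Consider two squares whose centres are at least $10L$ apart. By Proposition 2.5, with probability at least $1-CL^{-13}$, at every $E\in J_\sigma$ one of them is $(21,E)$-non-resonant. Intersecting with the overwhelming events for both squares gives $\mathsf P(L_0,m_0,12)$. ∎

## Appendix: Radial Symbols

**Lemma A.1.** *Let $b\in S_1(\mathbb R^2)$ be a radial function of $r$, and let $\eta_n$ be the $n$-th normalized oscillator state. Then, uniformly in $n$,*
$$\langle\eta_n,\operatorname{Op}(b)\eta_n\rangle=b\big|_{|r|^2=2e_n}+O(\hbar^2).$$

*Proof.* Write $b=F(|r|^2/2)$. Differentiating $F$ amounts to applying $\rho^{-1}\partial_\rho$ to the even radial profile $b(\rho)$. Near $\rho=0$ we use $b'(\rho)/\rho=\int_0^1b''(t\rho)\,dt$. It follows that $|F^{(j)}(s)|\le C_j(1+s)^{-j/2}$. Therefore the symbol
$$c(r):=\int_0^1F'\big((1-t)e_n+t|r|^2/2\big)\,dt$$
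belongs to $S_1$ uniformly in $n$, and $b-F(e_n)=(|r|^2/2-e_n)\,c$.

Since $c$ is radial, its Poisson bracket with $|r|^2$ vanishes. The Moyal expansion terminates and gives
$$\operatorname{Op}(b)-F(e_n)=(h_0-e_n)\operatorname{Op}(c)+\tfrac{\hbar^2}8\operatorname{Op}(\Delta c).$$
Taking the expectation in $\eta_n$ removes the first term on the right. ∎

## References

[ASS94] J. E. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions, *Commun. Math. Phys.* **159** (1994).

[BES94] J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, *J. Math. Phys.* **35** (1994).

[BLM04] K. Broderix, H. Leschke, P. Müller, Continuous integral kernels for unbounded Schrödinger semigroups and their spectral projections, *J. Funct. Anal.* **212** (2004).

[CC88] J. T. Chalker, P. D. Coddington, Percolation, quantum tunnelling and the integer Hall effect, *J. Phys. C* **21** (1988).

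[CH96] J.-M. Combes, P. D. Hislop, Landau Hamiltonians with random potentials: localization and the density of states, *Commun. Math. Phys.* **177** (1996).

[CP77] R. W. Carey, J. D. Pincus, Mosaics, principal functions, and mean motion in von Neumann algebras, *Acta Math.* **138** (1977).

[DK89] H. von Dreifus, A. Klein, A new proof of localization in the Anderson tight binding model, *Commun. Math. Phys.* **124** (1989).

[DS99] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[FLM00] W. Fischer, H. Leschke, P. Müller, Spectral localization by Gaussian random potentials in multi-dimensional continuous space, *J. Stat. Phys.* **101** (2000).

[FS83] J. Fröhlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, *Commun. Math. Phys.* **88** (1983).

[GKM09] F. Germinet, A. Klein, B. Mandy, Dynamical delocalization in random Landau Hamiltonians with unbounded random couplings, *Contemp. Math.* **500** (2009).

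[GKS07] F. Germinet, A. Klein, J. H. Schenker, Dynamical delocalization in random Landau Hamiltonians, *Ann. of Math.* **166** (2007).

[HH73] J. W. Helton, R. E. Howe, Integral operators: commutators, traces, index and homology, *Lecture Notes in Math.* **345** (1973).

[HY97] F. D. M. Haldane, K. Yang, Landau level mixing and levitation of extended states in two dimensions, *Phys. Rev. Lett.* **78** (1997).

[Io82] S. V. Iordansky, On the conductivity of two dimensional electrons in a strong magnetic field, *Solid State Commun.* **43** (1982).

[Kh84] D. E. Khmelnitskii, Quantum Hall effect and additional oscillations of conductivity in weak magnetic fields, *Phys. Lett. A* **106** (1984).

[KL82] R. F. Kazarinov, S. Luryi, Quantum percolation and quantization of Hall resistance in two-dimensional electron gas, *Phys. Rev. B* **25** (1982).

[KSS98] W. Kirsch, P. Stollmann, G. Stolz, Anderson localization for random Schrödinger operators with long range interactions, *Commun. Math. Phys.* **195** (1998).

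[KT23] L. Köhler-Schindler, V. Tassion, Crossing probabilities for planar percolation, *Duke Math. J.* **172** (2023).

[La84] R. B. Laughlin, Levitation of extended-state bands in a strong magnetic field, *Phys. Rev. Lett.* **52** (1984).

[MV20] S. Muirhead, H. Vanneuville, The sharp phase transition for level set percolation of smooth planar Gaussian fields, *Ann. Inst. H. Poincaré Probab. Statist.* **56** (2020).

[OA26] OpenAI, Pure-point spectrum for the two-dimensional Anderson model at every positive disorder, preprint (2026), github.com/openai/math.

[OSSS05] R. O'Donnell, M. Saks, O. Schramm, R. A. Servedio, Every decision tree has an influential variable, *Proc. 46th IEEE FOCS* (2005).

[Pi82] L. D. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* **10** (1982).

[PSW89] T. Poerschke, G. Stolz, J. Weidmann, Expansions in generalized eigenfunctions of selfadjoint operators, *Math. Z.* **202** (1989).

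[Th24] G. C. Thiang, Fractional index of Bargmann–Fock space and Landau levels, preprint (2024).

[Tr83] S. A. Trugman, Localization, percolation, and the quantum Hall effect, *Phys. Rev. B* **27** (1983).

[Ue04] N. Ueki, Wegner estimates and localization for Gaussian random potentials, *Publ. Res. Inst. Math. Sci.* **40** (2004).

[Wa97] W.-M. Wang, Microlocalization, percolation, and Anderson localization for the magnetic Schrödinger operator with a random potential, *J. Funct. Anal.* **146** (1997).

[We77] A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, *Duke Math. J.* **44** (1977).

[Zw12] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
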